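# Paired Circuit Cutting: Near-Optimal Joint Gate and Wire Cuts Without Classical Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circuit cutting runs a large quantum circuit on small devices at the price of a sampling overhead $\kappa^2$. Recent frameworks combine gate cuts, wire cuts and gate groups. Without classical communication, however, they pay a factor of 4 in $\kappa$ for every wire. This work shows that this price can be beaten, and by how much. Wires that cross a bipartition in opposite directions can be paired, sometimes even when one lies in the causal future of the other, and every pair saves about a factor of 4. For any bipartition by wires, two-qubit gates and Clifford groups, we construct one joint decomposition and prove that its $\kappa$ is within a factor of two of the optimum. It is exactly optimal when all wires are paired. We also identify Clifford groups automatically and, for CNOT circuits, solve the ungrouped, unpaired placement problem exactly in time polynomial in the circuit size and the optimal overhead. On a family of ring circuits, pairing lowers the overhead from at least $256^h$, for every placement under the previous cost model, to less than $4\cdot16^h$.

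## I. Introduction

Many circuits of interest need more qubits than one processor offers. *Circuit cutting* splits such a circuit into fragments, runs them separately and recovers expectation values from their outcomes [2], [3]. The number of runs grows exponentially with the number of cuts, so the cost of each cut decides which circuits are within reach.

Fröhler et al. [1] reduce this cost by combining *gate cuts*, *wire cuts* and the *joint cutting* of gate groups, without classical communication between the two sides. Their method chooses cuts heuristically, takes groups that were identified by hand, and cuts every wire on its own. The last choice reflects the common view that wires profit from joint cutting only if the sides communicate [1], [4].

That view is correct for wires that all run in one direction [5], but not in general. Two simultaneous wires in opposite directions form a swap, whose known cost is 7 rather than 16. Moreover, sides that do not communicate need not process their cuts in the same order, so wires that are far apart in time can be combined as well.

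This work determines the full extent of this saving. The optimal cost of a set of cuts is governed, up to a factor of two, by a maximum matching between opposite wires. We complement this result with algorithms for finding the matching, the groups and the placement. All results are analytical.

## II. Preliminaries

This section fixes the model and reviews the results that we compare against.

### A. Combined Cutting

We use the *circuit topology graph* of [1]. Each of the $n$ qubits is a path of *wire edges* from an input terminal to an output terminal, with one vertex for every two-qubit gate on that qubit. A *gate edge* joins the two vertices of each gate. A *placement* assigns every vertex to side $A$ or side $B$, and the edges between the sides are its *cuts*. The *width* of a side is its number of maximal wire segments.

A *link* is a single cut or a group of cuts that, together with the gates between them, is executed as one contiguous block. Link $j$ is a unitary
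$$U_j:\;A_j\otimes B_j\to A'_j\otimes B'_j ,$$
where some of the four registers may be empty. Its *flow* $\delta_j$ is the number of qubits in $A_j$ minus the number in $A'_j$.

We treat operators as vectors under the Hilbert–Schmidt inner product. With $D_j=\dim(A_j\otimes B_j)$, the Schmidt decomposition of a link is
$$U_j=\sqrt{D_j}\,\sum_i c_{ji}\;\alpha_{ji}\otimes\beta_{ji},\qquad c_{ji}>0,\quad \sum_i c_{ji}^2=1,$$
with orthonormal $\alpha_{ji}:A_j\to A'_j$ and orthonormal $\beta_{ji}:B_j\to B'_j$. We set
$$\xi_j=\Big(\sum_i c_{ji}\Big)^2,\qquad \Xi=\prod_j\xi_j,\qquad D=\prod_jD_j .$$

*Table I. Parameters of common links.*

| Link | $\xi$ | $\delta$ |
|---|---|---|
| Wire from $A$ to $B$ | 2 | $+1$ |
| Wire from $B$ to $A$ | 2 | $-1$ |
| CNOT or contiguous CNOT cascade | 2 | 0 |
| $\exp(-\mathrm i\theta\, Z\otimes Z/2)$ | $1+\lvert\sin\theta\rvert$ | 0 |
| Swap | 4 | 0 |

### B. Joint Cutting

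Removing the links leaves two fragments, each with one *slot* per link. A *schedule* of a fragment is a total order of its slots that respects all directed paths inside that fragment, including paths through slots. We write $<_A$ and $<_B$ for the two schedules. They may differ.

A *local strategy* for $A$ is a quantum comb [6]. It has a schedule and a private memory of any finite size. At slot $j$, it applies an isometry from $A_j$ and the memory to $A'_j$ and the memory. At the end, it measures the memory in an orthonormal basis. By deferred measurement, this covers mid-circuit measurements and local feed-forward.

Contracting the memory gives, for each outcome $x$, a tensor $K_x\in\bigotimes_j\mathrm L(A_j,A'_j)$. A strategy for $B$ likewise gives tensors $L_y$. With $U=\bigotimes_jU_j$, a *decomposition* is an identity
$$|U\rangle\langle U|=\sum_\lambda a_\lambda\sum_{x,y}s_\lambda(x,y)\,|K_{\lambda x}\otimes L_{\lambda y}\rangle\langle K_{\lambda x}\otimes L_{\lambda y}| \tag{1}$$
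with real $a_\lambda$ and post-processing weights $s_\lambda(x,y)\in[-1,1]$. Every term $\lambda$ has its own strategies and schedules.

The cost of (1) is $\kappa=\sum_\lambda|a_\lambda|$. The output state of the circuit is linear in $|U\rangle\langle U|$. Hence, sampling $\lambda$ with probability $|a_\lambda|/\kappa$ and weighting the result by $\kappa\,\mathrm{sgn}(a_\lambda)s_\lambda(x,y)$ gives an unbiased estimate, with *sampling overhead* $S=\kappa^2$.

This is quasiprobability simulation with local operations and classical side information [7]. As in [8], the gates inside the fragments are treated as black boxes.

### C. Existing Approaches

A single wire costs $\kappa=4$ [2], and $4^w$ is optimal for $w$ wires from one side to the other [5]. A CNOT costs 3 and a swap costs 7 [3]. Two-qubit gates at arbitrary positions can be cut jointly at cost $2X-1$, where $X$ is the product of their $\xi$-values [8]–[10]. Harrow and Lowe achieve this with one ancilla per side, and their method also covers contiguous CNOT cascades [9].

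For $w$ wires together with such gates, the best previous cost that we know of is therefore
$$\kappa_{\rm prev}=4^w\,(2X-1). \tag{2}$$
This is already at most the cost in [1], where every gate or group contributes its own factor $2\xi-1$. We use (2) as the baseline.

For Clifford gates, the optimal cost *with* communication is known [11]. Matsui et al. decompose bipartite Clifford gates into elementary blocks in order to minimize entanglement consumption [12]. Bacci reviews current decompositions and adds templates for multi-controlled gates [13].

Combined placements have been computed by an SMT solver [14] and by heuristics [1], [15]. Qubit reuse can lower the number of cuts that are needed, but leaves the cost of each cut unchanged [16].

## III. Considered Problem

The frameworks above fix the price of a wire and optimize only the location of the cuts. This loses a large factor even on small circuits.

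**Example 1.** *Two blocks act on $(q_0,q_1)$ and $(q_2,q_3)$, followed by two blocks on $(q_0,q_2)$ and $(q_1,q_3)$. Put the blocks that contain $q_0$ on side $A$. Then $q_1$ moves to $B$, $q_2$ moves to $A$, and (2) gives $\kappa=16$. The two moves are a swap, so $\kappa=7$ suffices.*

We therefore make the decomposition part of the problem:

- **Input:** A circuit of one- and two-qubit gates. No groups are supplied.
- **Constraints:** Each side uses at most $q_{\max}$ qubits, and the sides do not communicate.
- **Output:** A placement, a division of its cuts into links, and a decomposition (1).
- **Objective:** Minimize $S=\kappa^2$.

Even for fixed links, this is an optimization over all local strategies. That inner problem determines the cost function for any placement method, so we address it first.

## IV. Proposed Solution

Give link $j$ exactly $|\delta_j|$ *units*, called *forward* if $\delta_j>0$ and *backward* if $\delta_j<0$. Units inherit the position of their link in each schedule. Without groups, the units are just the cut wires.

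A forward unit $e$ and a backward unit $f$ are *compatible* if
$$e<_Af\qquad\text{and}\qquad f<_Be . \tag{3}$$
In words, each side gives up its qubit before it needs the other one. Let $\nu$ be the largest number of disjoint compatible pairs over all choices of the two schedules, and set
$$u=\sum_j|\delta_j|-2\nu,\qquad \Lambda=2^u\,\Xi .$$
Thus $u$ counts the units that remain unpaired.

**Theorem 1.** *Fix a placement and its links.*

*(a) Every decomposition has $\kappa\ge\max\{\Lambda,\;2\Xi-1\}$.*

*(b) If every link is a wire, a two-qubit gate or a Clifford block, there is an explicit decomposition with*
$$\kappa=2\Lambda-4^u .$$
*It runs a side of width $q$ on at most $q-\nu+1$ qubits.*

The construction is thus always within a factor of two of the optimum. It is exactly optimal if $u=0$, and also if all links are wires and $\nu=0$. The bound $2\Xi-1$ is the known entanglement bound [11]. The bound $\Lambda$ can be exponentially larger and measures the price of not communicating.

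**Example 2.** *Five blocks $G_1,\dots,G_5$ lie on sides $A,B,A,B,A$. Each passes one qubit to the next, through wires $e_1,f_1,e_2,f_2$, and they share no other qubits. Side $A$ can use the schedule $e_1,f_1,e_2,f_2$. Side $B$ can run $G_4$ before $G_2$, which gives $e_2,f_2,e_1,f_1$. Now $e_1$ and $f_2$ are compatible, although $f_2$ depends causally on $e_1$ and no swap gate in the circuit could replace them. No other pair is possible, so the optimal $\kappa$ lies between 64 and 112, whereas (2) gives 256.*

*If $G_2$ also passes a qubit directly to $G_4$, then $\nu=0$ and 256 is optimal.*

Clifford blocks may contain wire cuts as well as gate cuts. Their parameters follow from two binary matrix ranks, which allows groups to be found automatically. A *Clifford grouping* divides the cuts into single cuts and Clifford blocks.

**Proposition 1.** *For a placement with $k$ cuts, a Clifford grouping that minimizes $\prod_j2^{|\delta_j|}\xi_j$, the value of $\Lambda$ before pairing, can be found in time $3^k$ times a polynomial in the circuit size. If groups must be consecutive in a given topological order of the cuts, polynomial time suffices.*

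Theorem 1 and Proposition 1 apply to any placement, including those returned by [1]. For CNOT circuits, the starting placement can also be chosen with a guarantee.

**Theorem 2.** *Consider a circuit of CNOTs and one-qubit gates. Let the cost of a placement with $w$ wire cuts and $g$ gate cuts be either $F(w,g)=4^w3^g$ or $F(w,g)=4^w(2^{g+1}-1)$. If some placement has both widths at most $q$, then such a placement of minimum cost $F^*$ can be found deterministically in time polynomial in the circuit size and $F^*$.*

The first cost is the objective of [1] without groups, and the second is (2). The complete method finds a placement with $q=q_{\max}-1$, groups its cuts, pairs the units and applies Theorem 1(b). Grouping can obstruct pairs, so the method also evaluates the ungrouped placement and keeps the better result.

## V. Implementation Details

This section gives the constructions and proofs behind these statements.

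### A. Clifford Groups

We first reduce a Clifford link to elementary ones. For $\delta=0$, a decomposition of this kind is given in [12]. We include a proof that also covers nonzero flow.

**Lemma 1.** *A Clifford link has $\xi=2^r$ for an integer $r$. The blocks of its binary symplectic matrix from $A$ to $B$ and from $B$ to $A$ have ranks $r+\delta$ and $r-\delta$. The link is a product of local Clifford gates, $|\delta|$ wires in the direction of its flow, $\ell$ swaps and $t$ Pauli rotations $(I+\mathrm iP\otimes Q)/\sqrt2$, where $|\delta|+2\ell+t=r$.*

*Proof.* Let side $A$ have $n_A$ input qubits and $n'_A$ output qubits. Represent the output Pauli operators, up to phase, by the symplectic space $V_A\oplus V_B$ over $\mathbb F_2$. Let $M$ be the image of the input Pauli operators of $A$, and let $M_A=M\cap V_A$.

The Choi state is a stabilizer state whose stabilizers supported on side $A$ correspond to $M_A$. It therefore has $2^r$ equal Schmidt coefficients, where $r=n_A+n'_A-\dim M_A$ [17]. The block from $A$ to $B$ has rank $2n_A-\dim M_A=r+\delta$. The other rank follows by symmetry.

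Suppose that some $x=x_A+x_B\in M$ has $x_A\notin M_A$. Choose $z\in V_A$ orthogonal to $M_A$ with $\langle x_A,z\rangle=1$, and put $v=z+x_B$. Append the rotation about the Pauli operator $v$. It acts as $y\mapsto y+\langle y,v\rangle v$, so it fixes $M_A$ pointwise and maps $x$ to $x_A+z\in V_A$. Hence $\dim M_A$ grows and $r$ drops.

After $t$ such steps, no such $x$ remains, and $M=(M\cap V_A)\oplus(M\cap V_B)$. Both summands are nondegenerate because $M$ is. The image $M^\perp$ of the inputs of $B$ then splits in the same way. Choosing symplectic bases of the four summands shows that the remaining unitary is a qubit permutation up to local Clifford gates.

If this permutation moves $w'$ qubits across, its Schmidt rank is $2^{w'}$, so $t+w'\le r$. Conversely, wires and rotations have Schmidt rank 2, so $r\le t+w'$. Combining opposite moves into swaps and inverting the appended rotations gives the claim. ∎

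### B. Joint Cutting via Pairs

*Proof of Theorem 1(b).* Fix schedules and $\nu$ disjoint compatible pairs. Replace every Clifford link by the consecutive links of Lemma 1. This preserves $\Xi$ and the pairs, and every unit is now a wire.

*Unpaired wires.* Cut each of the $u$ unpaired wires on its own at cost 4, using $\rho=\frac12\sum_P\mathrm{tr}(P\rho)P$ [2]. Here $P$ ranges over the four Pauli matrices, including the identity.

*Paired wires.* For a pair $(e,f)$, let $a_e,a_f$ and $b_e,b_f$ be the basis indices at the wire ends on sides $A$ and $B$. Pauli completeness gives
$$[a_e=b_e]\,[a_f=b_f]=\tfrac12\sum_P\langle a_f|P|a_e\rangle\,\langle b_e|P|b_f\rangle . \tag{4}$$
The left-hand side is the tensor of the two wires. On the right-hand side, $A$ keeps the qubit that leaves at $e$, applies $P$, and uses it as the qubit that arrives at $f$. Side $B$ does the same from $f$ to $e$. Both operations respect their schedules by (3). Since (4) is an identity of tensors, no common time order is needed.

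*Gates.* A two-qubit gate has a Schmidt decomposition whose factors are proportional to unitaries, by its KAK form [8]. The same is evident for the rotations of Lemma 1.

Multiply these expansions, counting (4) as four terms with coefficient $\frac12$. The tensor of all links other than the unpaired wires becomes
$$\tilde U=\sum_ic_i\,V_i\otimes W_i,\qquad c_i>0,\quad\sum_ic_i^2=1,\quad\Big(\sum_ic_i\Big)^2=\frac{\Xi}{2^u}.$$
Each $V_i$ is a sequence of unitaries at the slots of $A$, and all $V_i$ store the same qubits. The same holds for the $W_i$.

*Joint cut.* We now apply the double Hadamard test of [9]. For $i\ne j$, write $|V_i\rangle\langle V_j|=R_{ij}+\mathrm iJ_{ij}$ with Hermitian $R_{ij}$ and $J_{ij}$. Side $A$ prepares an ancilla in $|+\rangle$ and runs $V_i$ or $V_j$ controlled on it.

Measuring the ancilla in the $X$ basis gives $K_\pm=(V_i\pm V_j)/2$, and weighting the outcomes by $\pm1$ yields $R_{ij}$. Measuring in the $Y$ basis yields $J_{ij}$ in the same way. Side $B$ realizes the corresponding operators $R'_{ij}$ and $J'_{ij}$. Then
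$$|\tilde U\rangle\langle\tilde U|=\sum_ic_i^2\,|V_i\rangle\langle V_i|\otimes|W_i\rangle\langle W_i|+\sum_{i\ne j}c_ic_j\big(R_{ij}\otimes R'_{ij}-J_{ij}\otimes J'_{ij}\big).$$
This decomposition costs $2\Xi/2^u-1$. Multiplying by $4^u$ gives $2\Lambda-4^u$.

Each side needs one ancilla, and each pair merges two wire segments on each side. Lemma 1 does not increase the number of wires entering either side. This proves the qubit bound. ∎

### C. Optimality

For the lower bound, we run the two strategies of a term in (1) inside one physical experiment, in which the outputs of one are fed to the other. This requires an order free of causal loops. The argument is similar in spirit to the acyclic-subgraph bound in index coding [18].

An *interleaving* is a total order of the slots of both sides that extends both schedules. Set $\sigma_j=+1$ if the $B$-slot of link $j$ precedes its $A$-slot, and $\sigma_j=-1$ otherwise.

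**Lemma 2.** *Any two schedules have an interleaving with $\sum_j\sigma_j\delta_j\ge u$.*

*Proof.* Let $p=\sum_j|\delta_j|$. The bipartite graph of compatible units has no matching larger than $\nu$. By Kőnig's theorem, it has an independent set $I$ of size at least $p-\nu$.

Form a directed graph on the slots with arcs along both schedules. For every forward unit in $I$, add a cross arc from its $B$-slot to its $A$-slot. For every backward unit in $I$, add a cross arc from its $A$-slot to its $B$-slot.

Suppose that this graph has a cycle. The cycle must visit both sides. Its $<_A$-earliest $A$-slot is entered by the cross arc of a forward unit $e\in I$. The preceding cross arc on the cycle belongs to a backward unit $f\in I$. Between these two arcs the cycle follows the schedule of $B$, so $f<_Be$. The choice of $e$ gives $e<_Af$. Thus $e$ and $f$ are compatible, contradicting the independence of $I$.

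The graph therefore has a topological order, which is an interleaving. Every unit in $I$ contributes $+1$ to $\sum_j\sigma_j\delta_j$, and every other unit contributes at least $-1$. The sum is at least $p-2\nu=u$. ∎

Define the vector
$$\omega=\bigotimes_j\sum_i\alpha_{ji}\otimes\beta_{ji}.$$
It does not depend on the schedules, and $|\langle\omega|U\rangle|^2=D\,\Xi$.

**Lemma 3.** *Any two local strategies satisfy $\sum_{x,y}|\langle\omega|K_x\otimes L_y\rangle|^2\le D/2^u$.*

*Proof.* Run both strategies in the interleaving of Lemma 2. For a link whose $A$-slot comes first, perform the following test. We omit the index $j$ of $\alpha$ and $\beta$.

1. Feed half of a maximally entangled state into the $A$-slot. An operator $K$ in that slot produces the vector $|K\rangle/\sqrt{\dim A_j}$.
2. Apply the partial isometry $\sum_i|\beta_i^\dagger\rangle\langle\alpha_i|$. Here $|\beta_i^\dagger\rangle=\sum_b\beta_i^\dagger|b\rangle\otimes|b\rangle$ lies in $B_j\otimes E$, where $E$ is a copy of $B'_j$. These vectors are orthonormal.
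3. When the $B$-slot is reached, feed it the register $B_j$. Project its output and $E$ onto the maximally entangled state.

If the $B$-slot applies an operator $L$, the amplitude for passing the test is
$$\frac1{\sqrt{d_j}}\sum_i\langle\alpha_i|K\rangle\,\mathrm{tr}(L\beta_i^\dagger)=\frac1{\sqrt{d_j}}\sum_i\langle\alpha_i\otimes\beta_i|K\otimes L\rangle ,$$
where $d_j=\dim A_j\cdot\dim B'_j=D_j2^{\delta_j}$. If the $B$-slot comes first, exchange the roles of the sides. The same formula then holds with $d_j=\dim B_j\cdot\dim A'_j=D_j2^{-\delta_j}$. In both cases, $d_j=D_j2^{-\sigma_j\delta_j}$.

Expand the isometries of both strategies in bases of their memories. By multilinearity, the amplitude for passing all tests and observing $(x,y)$ is
$$\langle\omega|K_x\otimes L_y\rangle\Big/\prod_j\sqrt{d_j}.$$
The experiment applies a sequence of contractions to a unit vector, so these squared amplitudes sum to at most 1. Finally, $\prod_jd_j\le D/2^u$ by Lemma 2. ∎

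*Proof of Theorem 1(a).* Evaluate both sides of (1) on $\omega$ and apply Lemma 3 to each term. This gives $D\,\Xi\le\kappa D/2^u$, that is, $\kappa\ge\Lambda$.

For completeness, we also derive the second bound. Let $H=2|\omega\rangle\langle\omega|-I$. Cauchy–Schwarz gives $|\langle\omega|K\otimes L\rangle|\le\|K\|\,\|L\|$, and hence
$$|\langle K\otimes L|H|K\otimes L\rangle|\le\|K\|^2\|L\|^2 .$$
Feeding halves of maximally entangled states into all slots shows that $\sum_{x,y}\|K_x\|^2\|L_y\|^2=D$. Since $\langle U|H|U\rangle=D(2\Xi-1)$, taking the trace of (1) against $H$ gives $\kappa\ge2\Xi-1$. ∎

### D. Finding Pairs and Groups

For given schedules, the best pairs form a maximum bipartite matching and are found in polynomial time.

To optimize the schedules as well, consider a candidate set of pairs $(e,f)$. It is realizable exactly if adding the arcs $e\to f$ leaves fragment $A$ acyclic and adding the arcs $f\to e$ leaves fragment $B$ acyclic. With $p\ge1$ units, there are at most $p^{p/2}$ candidates to test. This number does not depend on the circuit size, and $p\le\log_2\Lambda$ for the links of Theorem 1(b).

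*Proof of Proposition 1.* Order the cuts by the directed paths of the whole circuit. The *hull* of a set of cuts consists of these cuts and all gates on directed paths between them. A block containing the cuts must contain their hull. Its other gates are local and can be moved before or after the hull, so they do not change $\xi$ or $\delta$.

Executing the links of a grouping one after another yields a chain of downward-closed sets of cuts. Conversely, take any such chain. Some topological order of the circuit puts its successive differences into disjoint time intervals. Within each interval, execute first the ancestors of the hull that lie outside it, then the hull, and then the remaining gates. This makes every hull contiguous.

Now form a graph on the downward-closed sets. Add an arc from $Y$ to $Y'\supsetneq Y$ if $Y'\setminus Y$ is a single cut or has a hull whose gates are all Clifford. Give the arc the length $|\delta|+\log_2\xi$. For a Clifford hull, this is the larger of the two ranks in Lemma 1.

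A shortest path from the empty set to the set of all cuts is an optimal grouping. There are at most $3^k$ nested pairs of sets. For a given order, only the $k+1$ prefixes are needed. ∎

### E. Exact Placement

We use the following result of Kumabe [19]; see also [20]. Given a simple graph and an integer $k$, a bisection with at most $k$ crossing edges can be found, if one exists, in deterministic time $2^{O(k)}$ times a polynomial.

Our problem is not directly a bisection problem, because wire cuts add to the widths while gate cuts do not. The reduction must distinguish the two.

*Proof of Theorem 2.* Let $\tau$ be the number of terminals on side $A$. Every wire segment has two ends, each a terminal or a wire cut. The widths are therefore
$$(\tau+w)/2\qquad\text{and}\qquad(2n-\tau+w)/2 . \tag{5}$$

Subdivide each gate edge by three new vertices with weights $\eta=+1,-2,+1$, in this order. Give all other vertices the weight $\eta=0$. If $x_1,x_2,x_3$ indicate which of the three vertices lie in a set $Y$, their contribution to $\eta(Y)$ is
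$$(x_1-x_2)+(x_3-x_2).$$
This is at most the number of cut edges on that path. A cut gate can be realized with one cut edge and contribution 1. An uncut gate can be realized with no cut edge and contribution 0.

Go through the pairs $(w_0,g_0)$ in order of increasing $F$. For each $\tau_0$ for which both values in (5) at $(\tau_0,w_0)$ are at most $q$, search for a set $Y$ with $\tau_0$ terminals, with $\eta(Y)=g_0$, and with at most $k=w_0+g_0$ cut edges.

Any such set has at least $g_0$ cut edges on gate paths. The placement that it induces thus satisfies $w\le w_0$ and $w+g\le w_0+g_0$, and it is feasible by (5). Its cost is at most $F(w_0,g_0)$, because $F$ increases in $g$ and $F(w-1,g+1)\le F(w,g)$. Conversely, an optimal placement yields such a set for its own parameters. Hence the first set found is optimal.

It remains to reduce each search to bisection. Let $R$ be the number of vertices plus one, and let $\tau(v)\in\{0,1\}$ indicate the terminals. Give each vertex the positive size
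$$z(v)=1+R\,\tau(v)+R^2(\eta(v)+2).$$
The total $z(Y)$ determines $|Y|$, $\tau(Y)$ and $\eta(Y)$. Trying every value of $|Y|$ therefore leaves a single condition $z(Y)=z_0$.

Enlarge each vertex $v$ to a clique of $(k+2)z(v)$ vertices. Add an isolated clique of $(k+2)|Z-2z_0|$ vertices, where $Z$ is the sum of all sizes. A cut with at most $k$ edges splits no clique. It is thus a bisection exactly if the original vertices are divided into sizes $z_0$ and $Z-z_0$, with the extra clique on the smaller side.

The graphs and the number of searches are polynomially bounded. Every search has $2^k\le F(w_0,g_0)\le F^*$, so [19] gives the claimed time. ∎

## VI. Evaluation

We compare the proposed method with the baseline (2), first on the same placement and then against all placements. All numbers are values of the formulas above; no experiments were performed.

### A. Comparison on a Fixed Placement

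Take $w$ wires and gate links with total $\xi$-value $X$. Then $\Lambda=4^{w-\nu}X$, and Theorem 1 gives
$$\kappa=2\cdot4^{w-\nu}X-4^{w-2\nu}.$$
For $\nu=0$, this equals $\kappa_{\rm prev}$, which is now certified to be within a factor of two of optimal. For $\nu\ge1$, the inequality $\kappa_{\rm prev}\ge4^wX$ shows that $S$ falls by a factor of more than $16^\nu/4$. No additional qubit is needed in that case, since the first pair frees the ancilla.

The running example of [1] has two parallel CNOTs, one cascade and one wire, at cost 84. Here $\Lambda=32$, so the optimal cost for these links lies between 32 and 60. The value 60 already follows from (2).

### B. Comparison Against All Placements

Consider a ring of $2N$ registers $Q_0,\dots,Q_{2N-1}$ of $b$ qubits each, with $N\ge2$ even. Layer $t=0,\dots,T$ applies a block to every pair $(Q_{t+2i},Q_{t+2i+1})$, with indices modulo $2N$. Let $T\ge1$ and $h=bT$.

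**Proposition 2.** *(a) For any choice of blocks, this circuit can be cut with $\kappa=2\cdot4^h-1$, using $n/2+1$ qubits per side.*

*(b) Suppose that every block consists of at least $4h$ rounds of CNOTs and one-qubit gates, and that the CNOTs of each round connect all qubits of the block. Then every placement with both widths below $n$ has $4^w2^g\ge16^h$.*

*Proof.* (a) In layer $t$, let side $A$ hold $Q_t,\dots,Q_{t+N-1}$. No block is cut. Between layers $t$ and $t+1$, register $Q_t$ moves to $B$ and register $Q_{t+N}$ moves to $A$. Each side can send before it receives, so all $2h$ wires are paired. Theorem 1(b) applies with $u=0$, $\Xi=4^h$, $\nu=h$ and width $n/2+h$.

(b) The claim is clear if $w+g\ge4h$. Otherwise, every block has a round that contains no cut and hence lies on one side. Choose such a round in each block and color the block by its side.

The blocks of two consecutive layers form a cycle whose edges are the registers. This cycle is not monochromatic, since one side would then hold a segment of all $n$ qubits. So at least two registers join blocks of different colors, and all their qubits are cut between the chosen rounds. These stretches of wire are disjoint for different pairs of layers. Hence $w\ge2bT=2h$. ∎

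If generic one-qubit gates follow every CNOT, no cascades exist. Part (b) then bounds both (2) and the cost in [1] with cascades and parallel groups, however well the placement is chosen. It concerns cuts of the circuit as written and does not cover resynthesis of whole blocks.

*Table II. Sampling overhead $S$ for the ring circuits.*

| $h$ | Cost model (2), any placement | Proposed decomposition |
|---|---|---|
| 2 | $\ge65{,}536$ | $961$ |
| 3 | $>1.6\times10^7$ | $16{,}129$ |
| 4 | $>4.2\times10^9$ | $261{,}121$ |
| General | $\ge256^h$ | $<4\cdot16^h$ |

### C. Scope of the Guarantees

Theorem 1(a) bounds the cost $\kappa$ of black-box decompositions whose schedules may be random but do not depend on measurement outcomes. It is not a bound on the shot count of every estimator, which can be smaller for special observables [9].

Placement, grouping and pairing are each optimized for their stated objective, but not jointly. In particular, Theorem 2 can miss a placement that becomes cheap only through pairs or groups. Its polynomial also has a high degree, so we do not claim that it is faster in practice than the heuristic of [1].

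## VII. Conclusion

Without classical communication, jointly cutting wires, two-qubit gates and Clifford groups costs between $\Lambda$ and $2\Lambda$, where $\Lambda$ is determined by the Schmidt coefficients of the links and a maximum matching of opposite wires. The resulting decomposition is never worse than the baseline on the same links and can reduce the sampling overhead to about its square root. Clifford groups no longer need to be supplied by hand, and the basic placement problem admits an exact algorithm that is polynomial in the circuit size and the overhead. Minimizing $\Lambda$ directly over all placements, and extending the matching bound to more than two sides, remain open.
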